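\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Network Density and the Accuracy of\\ Rational Sequential Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rational agents with Gaussian signals take turns guessing a binary state, and each sees each earlier guess with probability $q$. We determine the logarithm of the $n$th agent's mistake probability up to constant factors, for all $n$ and $q$, and we find the leading constants on sparse and on dense networks. The best link probability for agent $n$ is asymptotic to $\sqrt{\kappa/n}$, where $\kappa$ solves an explicit variational problem. It gives a mistake probability of $\exp(-(1+o(1))\sqrt{\kappa n})$. Every fixed link probability gives the same, much larger, mistake probability $\exp(-\Theta(\sqrt{\log n}))$. Among sparse networks, extra links help early agents and hurt later ones, a pattern previously associated with naive inference.
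\end{abstract}

\section{Introduction}

People who learn from others rarely see everything that others have done. Seeing more is always useful to the person who looks. But it also makes her choice depend less on her own information, and so makes that choice less useful to her successors. Which effect is stronger as a society becomes better connected?

Dasaratha and He (2021) pose this question on random networks where each agent observes each predecessor with probability $q$. In their experiment, late movers are more accurate when $q$ is lower, as a model of naive inference predicts. For rational agents they prove a one-sided bound: equilibrium play is at least as accurate as a rule that uses only the most recent neighbor. They note that the exact comparative statics of the rational model on random networks are unknown, and they expect late movers to do about as well or better on denser networks.

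In this paper, we replace their bound with matching upper and lower bounds for every position $n$ and every density $q$. Learning passes through three phases. At first, the main risk is having few neighbors, and the mistake probability is about $e^{-qn}$. From position $n\approx\kappa/q^2$ on, the main risk is a wrong herd started by the first $O(1/q)$ agents, and the mistake probability stalls near $e^{-\kappa/q}$. Much later, rare extreme signals break wrong herds, and density ceases to matter.

The single-neighbor bound turns out to be asymptotically exact at any fixed density. At the best density, however, it gives an exponent of order $\sqrt{\log n}$ where the true exponent has order $\sqrt n$. Moreover, the accuracy curves of two sparse networks cross, with the sparser one ahead for later agents. So a late advantage for sparse networks does not by itself indicate naivet\'e.

\subsection{Related Literature}

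Acemoglu, Dahleh, Lobel, and Ozdaglar (2011) show that rational agents learn asymptotically in environments like ours. They compare each agent with one of her neighbors, an idea developed further by Lobel and Sadler (2015) and used by Dasaratha and He (2021). Our Claim~\ref{c:one} is a quantitative form of that comparison. Convergence rates with a single observed predecessor are studied by Tay, Tsitsiklis, and Win (2008) and by Lobel, Acemoglu, Dahleh, and Ozdaglar (2009).

On the complete network, Hann-Caruthers, Martynov, and Tamuz (2018) prove that the public log-likelihood ratio grows like $(2\sqrt2/\sigma)\sqrt{\log n}$, and Rosenberg and Vieille (2019) characterize when the expected number of mistakes is finite. The same rate appears in our Theorem~\ref{t:dense}. When $q<1$ there is no public belief, and the overturning principle of Smith and S\o rensen (2000) is unavailable because a dissenting action can go unseen. Claim~\ref{c:hidden} is our substitute for it.

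The idea that uninformed early movers benefit their successors is familiar from Sgroi (2002) and Peres, R\'acz, Sly, and Stuhl (2020). Noguchi, Sato, Shimizu, and Sugano (2026) show that the best deterministic network for a given Bayesian agent depends on the signal structure. On random graphs, Lu, Chong, Lu, and Gao (2024) ask which orders of moves permit learning from binary signals, and Mohan and Pra\l at (2023) find that sparsity helps majority dynamics. Dasaratha and He (2020) show that density harms naive agents with continuous actions.

Unlike these papers, we compute the accuracy of rational agents as a joint function of position and density. We never solve for the equilibrium strategies, except in a limit for the earliest agents.

\section{Theoretical Setting}

\subsection{Model}

The model is that of Dasaratha and He (2021), with states and actions relabeled $+$ and $-$. The two states are equally likely, and $\P_\pm$ denotes probability given the state. Agents $i=1,2,\dots$ receive conditionally independent signals $s_i\sim\mathcal N(\pm1,\sigma^2)$. The private log-likelihood ratio is $X_i=2s_i/\sigma^2\sim\mathcal N(\pm\mu,\tau^2)$, where $\mu=2/\sigma^2$ and $\tau=2/\sigma$.

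Agent $i$'s neighborhood $S_i$ contains each predecessor independently with probability $q\in(0,1]$. She sees her \emph{sample} $(S_i,a_{S_i})$, that is, who her neighbors are and what they chose. She does not see anyone else's links. If $L_i$ is the log-likelihood ratio of her sample, she chooses $a_i=+$ exactly when $L_i+X_i>0$. This determines equilibrium play recursively, and play is symmetric across the states. We study the mistake probability
\[
p_n=p_n(q)=\P_+[a_n=-].
\]
The first agent has $p_1=\Phi(-1/\sigma)$, where $\Phi$ is the standard normal distribution function. We write
\[
\rho(u)=\tau\sqrt{2\max\{\log u,0\}},\qquad r(u)=\mu+\rho(u).
\]

\subsection{Rational Behavior in the Sparse Limit}

When $q$ is small, place agent $i$ at time $qi$. Her neighbors then resemble the points of a Poisson process of rate one. Suppose a fraction $x(u)$ of the agents near time $u$ choose $-$, while observers believe those agents err with probability $v(u)<1/2$. Give a Poisson point at $u$ the value $\log\frac{1-v(u)}{v(u)}$, with its sign reversed with probability $x(u)$. Let $Y_t$ be the sum of the values in $[0,t]$. For an independent private log-likelihood ratio $X$, set
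\[
F^\pm_t[x;v]=\P_\pm[X+Y_t<0].
\]
The limiting mistake curve $\pi$ is the unique solution of $\pi(t)=F_t^+[\pi;\pi]$ (see Appendix~\ref{a:early}). We abbreviate $F^\pm_t[x]=F^\pm_t[x;\pi]$. With $\mathrm{KL}$ denoting relative entropy between Bernoulli distributions, define
\begin{equation}\label{eq:kappa}
I_T(x)=\int_0^T\mathrm{KL}\big(x(t)\,\|\,F_t^+[x]\big)\,dt,\qquad
\kappa=\inf\{I_\infty(x): x(t)\to1\text{ as }t\to\infty\}.
\end{equation}
Thus $\kappa$, which depends only on $\sigma$, is the cost of the cheapest path to a wrong herd. We show that $0<\kappa<\infty$.

\section{Results}

Our first result covers every position and every density.

\begin{theorem}\label{t:all}
There are $c,C>0$, depending only on $\sigma$, such that for all $n\ge1$ and $q\in(0,1]$,
\[
c\,\Gamma\le-\log p_n(q)\le C\,\Gamma,\qquad\text{where }\ \Gamma=1+\min\Big\{qn,\ \frac1q+\sqrt{\log n}\Big\}.
\]
\end{theorem}

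The next two results identify the constants.

\begin{theorem}\label{t:sparse}
If $q\to0$, $qn\to\infty$, and $\log n\le q^{-1/5}$, then
\[
-\log p_n(q)=(1+o(1))\min\{qn,\ \kappa/q\}.
\]
\end{theorem}

\begin{theorem}\label{t:dense}
(a) If $q\sqrt{\log n}\to\infty$, then $-\log p_n(q)=(1+o(1))\rho(n)$.

(b) For each fixed $q\in(0,1]$, as $n\to\infty$,
\[
p_n(q)=(1+o(1))\exp\Big(-\frac2{\sigma^2}-\frac{2\sqrt2}{\sigma}\sqrt{\log n}\Big).
\]
\end{theorem}

The upper bound in part (b) is proved using only the most recent neighbor, and the same proof applies when everyone follows the single-neighbor rule. So at a fixed density that rule makes asymptotically as few mistakes as equilibrium play.\footnote{We do not use the numerical bounds in Appendix A.1 of Dasaratha and He (2021), and we could not reproduce them. With $\sigma^2=4$, best responding to one neighbor of accuracy $b$ raises accuracy by $(1-b)\Phi(\frac12-\ell)-b\,\Phi(-\frac12-\ell)$, where $\ell=\log\frac b{1-b}$. This gain is decreasing in $b$ and is below $0.0014$ at $b=0.9$. Forty steps therefore give accuracy at most $0.956$, while the reported values start at $0.9685$.}

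\subsection{Comparative statics in density}

\begin{corollary}\label{k:opt}
As $n\to\infty$, $\inf_q p_n(q)=\exp(-(1+o(1))\sqrt{\kappa n})$. A sequence of densities $q_n$ attains this exponent if and only if $q_n\sqrt n\to\sqrt\kappa$.
\end{corollary}

\begin{corollary}\label{k:cross}
Fix $\lambda>1$ and $\eta\in(0,1)$. Let $q\to0$ with $qn\to\infty$ and $\log n\le(\lambda q)^{-1/5}$. If $n\le(1-\eta)\kappa/(\lambda q^2)$, then $p_n(\lambda q)/p_n(q)\to0$. If $n\ge(1+\eta)\kappa/(\lambda q^2)$, then $p_n(q)/p_n(\lambda q)\to0$.
\end{corollary}

The intuition for Theorem~\ref{t:sparse} is that about $1/q$ agents move before social information becomes abundant. Their actions are nearly independent, so they set off a wrong herd with probability exponentially small in $1/q$. The main difficulty is to exclude a cheaper reversal later on, since rational strategies need not be monotone. We show that an agent who sees a large majority and a few dissenters finds it far more plausible that the dissenters are isolated than that the majority is wrong.

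For the lower bounds on $p_n$, we must show that wrong herds last. An agent may distrust a unanimous sample because she suspects dissent that she has not seen. We show that a wrong herd with some dissent in its past is much less likely than one without, so this suspicion has little effect.

\section{Concluding Discussion}

Density has a large effect on rational learning over a long range of positions, and no first-order effect in the very long run. The crossing of accuracy curves that Dasaratha and He (2021) compute for naive agents also occurs for rational agents on sufficiently sparse networks.

Our results have two limits. First, they do not rank the densities $1/4$ and $3/4$ for a group of forty, so they do not decide how that experiment should be interpreted. Second, in the range $q^{-1/5}<\log n=O(q^{-2})$ with $q\to0$, we determine $-\log p_n$ only up to constant factors.

\appendix
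\begin{center}\textbf{\Large Appendix}\end{center}

\section{Bounding the Mistakes of Rational Agents}

Constants $c,C>0$ may change from line to line and never depend on $n$ or $q$, except in Appendix~\ref{a:fixed}, where $q$ is fixed. For a function $G\ge0$ of agent $i$'s sample, $\E_+[G]=\E_-[e^{L_i}G]$. So for an event $O$ determined by her sample,
\begin{equation}\label{eq:cm}
\P_-[O,\ L_i>x]\le e^{-x}\,\P_+[O].
\end{equation}
Let $d(x)=\Phi((\mu-x)/\tau)$ be the probability of choosing $-$ in state $-$ when $L_i=x$. For fixed $b$ and $u\to\infty$, the Gaussian tail formula gives
\begin{equation}\label{eq:tail}
d(r(u)+b)=u^{-1}\exp\big(-(b/\tau^2+o(1))\rho(u)\big).
\end{equation}
In particular, $\sum_u d(r(u)+b)<\infty$ when $b>0$.

Let $f_i^\pm(h)$ be the probability in state $\pm$ that $a_i=-$, given the full history $h$ of earlier actions. Then $f_i^+\le f_i^-$. Since agent $i$ may have no neighbors,
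\begin{equation}\label{eq:iso}
\text{each action has conditional probability at least }p_1(1-q)^{i-1}.
\end{equation}

\subsection{The Most Recent Neighbor}

Let $J_i=\max S_i$. If $S_i$ is empty, set $J_i=0$ and let $a_0$ be a fair coin that the agent sees. Define
\begin{gather*}
\eps_i=\P_+[a_{J_i}=-],\qquad \phi_i=\P_-[a_{J_i}=+,\ a_i=-],\\
\bar\phi_i=\sum_{k\ge i}\phi_k,\qquad \delta_i=\P_+[a_k=-\text{ for some }k>i].
\end{gather*}

\begin{claim}\label{c:one}
(a) The sequence $\eps_i$ is decreasing and $p_i\le\eps_i$. Uniformly in $q$, $\eps_i\le(1+o(1))e^{-r(qi)}$ as $qi\to\infty$.

(b) $\P_+[a_i\ne a_{J_i}]\le2\phi_i$, and both $\bar\phi_i$ and $\delta_i$ are at most $(C/q)\,\eps_i\log(1/\eps_i)$.
\end{claim}

\begin{proof}
(a) Let $\psi(x)=\E_-[(1-e^{x+X})^+]$, a decreasing function. With $u=1/(1+x^+)$, we have $\psi(x)\ge(1-e^{-u})d(x+u)\ge c\,d(x)/(1+x^+)$. By symmetry and a change of measure,
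\[
\Delta_i:=\eps_i-p_i=\phi_i-\P_+[a_{J_i}=+,\ a_i=-]=\E_-[\psi(L_i);\ a_{J_i}=+]\ge0.
\]
Also $\eps_{i+1}=qp_i+(1-q)\eps_i=\eps_i-q\Delta_i$. By \eqref{eq:cm}, $\Delta_i\ge\psi(x)(\eps_i-e^{-x})$ for every $x$. Iterating gives
\[
\eps_i\le e^{-x}+\exp(-q(i-1)\psi(x)).
\]
Take $x=r(qi)-\eta$ for any fixed $\eta>0$. By \eqref{eq:tail}, the second term is negligible.

(b) The expression for $\Delta_i$ gives $\P_+[a_{J_i}=+,a_i=-]\le\phi_i$, which implies the first statement. Put $x_0=\log(2/\eps_i)$, so that $\Delta_i\ge\psi(x_0)\eps_i/2$. For a large constant $C$, the point $x=Cx_0$ satisfies $d(x)\le\psi(x_0)$. Splitting on whether $L_i\le x$,
\[
\phi_i=\E_-[d(L_i);\ a_{J_i}=+]\le C(1+x)\Delta_i+d(x)\eps_i\le C\log(1/\eps_i)\,\Delta_i.
\]
Since $q\Delta_k=\eps_k-\eps_{k+1}$, we get $\bar\phi_i\le(C/q)\int_0^{\eps_i}\log(1/u)\,du$, as required. Finally, the first agent $k>i$ to choose $-$ either has $a_{J_k}=+$, or has $J_k\le i$ and $a_{J_k}=-$. Hence $\delta_i\le\bar\phi_{i+1}+\sum_{k>i}(1-q)^{k-1-i}\eps_{i+1}$.
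\end{proof}

\subsection{Early Agents on Sparse Networks}\label{a:early}

Couple the Poisson points and their signs, and use that $X$ has a bounded density. For $t\le t'\le T$ and $v,v'$ with values in $[p_1e^{-2T},p_1]$, this gives
\begin{equation}\label{eq:lip}
|F^\pm_t[x;v]-F^\pm_{t'}[x';v']|\le t'-t+\int_0^t|x-x'|+C_T\int_0^t|v-v'|.
\end{equation}
Also $F_t^\pm\in[p_1e^{-t},1-p_1e^{-t}]$. Moreover $F_t^+[v;v]\le p_1$, because it is the Bayes error of an observer who sees $X$ and the signed points. Picard iteration therefore gives a unique continuous $\pi$, with $p_1e^{-t}\le\pi(t)\le p_1$. Next,
\[
\pi(t)\le\E_+[e^{-(X+Y_t)/2}]\le\exp\Big(-\int_0^t\big(1-2\sqrt{\pi(1-\pi)}\big)\Big).
\]
Using $\pi\le p_1<1/2$ on the right shows that $\pi$ decays exponentially. Using this in turn shows that $\pi(t)\le Ce^{-t}$. So the weight $w=\log\frac{1-\pi}\pi$ is positive, with $w(t)=t+O(1)$.

For a history $h$, let $x^h(u)=1$ if agent $\lceil u/q\rceil$ chose $-$ in $h$, and let $x^h(u)=0$ otherwise.

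\begin{claim}\label{c:mf}
Fix $T$. As $q\to0$, $f_i^\pm(h)=F_{qi}^\pm[x^h]+o(1)$, uniformly in $i\le T/q$ and in $h$.
\end{claim}

\begin{proof}
The \emph{ancestors} of $j$ are $j$ and the agents she observes directly or indirectly. Counting paths, a given $k<j\le T/q$ is an ancestor of $j$ with probability at most $qe^T$. Fix $K$ and a set $S\subset[1,T/q]$ with $|S|\le K$. Given the state, compare $(a_j)_{j\in S}$ with the actions obtained from a separate independent copy of the model for each $j$. In the copies, the ancestor sets intersect with probability at most $K^2(2qe^T+Tqe^{2T})$. Each outcome with disjoint ancestor sets has the same probability in both constructions, since it involves the links and signals of disjoint sets of agents. So the law of $a_S$ is within $O(q)$ of the product of its marginals.

By \eqref{eq:iso}, every value of $a_S$ has probability bounded away from zero. The log-likelihood ratio of the sample is therefore $\sum_{j\in S}a_j\log\frac{1-p_j}{p_j}+o(1)$, uniformly. Now $\P[|S_i|>K]\le T/K$, and $S_i$ can be coupled to the cells occupied by the Poisson points with error $O(q)$. Letting $K$ grow slowly and writing $\pi^q(u)=p_{\lceil u/q\rceil}$, we obtain
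\[
f_i^\pm(h)=F^\pm_{qi}[x^h;\pi^q]+o(1),\qquad p_i=F^+_{qi}[\pi^q;\pi^q]+o(1).
\]
By \eqref{eq:lip} and Gr\"onwall's inequality, $\pi^q\to\pi$ uniformly on $[0,T]$.
\end{proof}

The next claim says that failing to reach the correct herd costs as much as reaching the wrong one.

\begin{claim}\label{c:var}
We have $0<\kappa<\infty$. For each $\theta\in(0,1)$,
\[
\liminf_{T\to\infty}\ \inf\Big\{I_T(x):\int_0^Tx\ge\theta T\Big\}\ge\kappa.
\]
\end{claim}

\begin{proof}
For $x\equiv1$, a Chernoff bound shows that $1-F_t^+[x]$ decays exponentially. So $\kappa<\infty$.

For general $x$, write $F=F_t^+[x]$ and $u=2(F-x)$. Pinsker's inequality gives $\int_0^Tu^2\le2I_T(x)$. The sum $Y_t$ has mean $z(t)=\int_0^t(1-2x)w$ and variance $\int_0^tw^2\asymp t^3$. Let $\zeta(t)$ be its mean divided by its standard deviation. Since $\int_0^tw^3=O(t^4)$, the Berry--Esseen theorem gives, uniformly in $x$,
\begin{equation}\label{eq:be}
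F=\Phi(-\zeta)+O(t^{-1/2}),\qquad z'=w\,(1-2F+u).
\end{equation}

\emph{Step 1.} Suppose $I_T(x)\le\kappa+1$ and $z(t_0)\ge t_0^{1.55}$, with $t_0$ large. We show that $z(t)>t^{1.52}$ on $[t_0,T]$. As long as this holds, \eqref{eq:be} gives $1-2F\ge\frac12$, so $z'\ge w(\frac12+u)\ge w(\frac14-u^2)$. Hence
\[
z(t)\ge t_0^{1.55}+(t^2-t_0^2)/10-Ct>t^{1.52},
\]
and the inequality can never fail. It follows that $F=O(t^{-1/2})$ on $[t_0,T]$, and so $\int_0^Tx\le t_0+C\sqrt T$. The same argument applies with $-z$, $1-F$, and $1-x$ in place of $z$, $F$, and $x$.

\emph{Step 2.} Fix a large $t_0$. If $I_\infty(x)$ is small enough, then \eqref{eq:lip} and Gr\"onwall's inequality make $\int_0^{t_0}|x-\pi|$ small, so $z(t_0)\ge t_0^2/4$. By Step 1, $x$ does not tend to $1$. Thus $\kappa>0$.

\emph{Step 3.} Let $I_T(x)\le\kappa+1$ and $\int_0^Tx\ge\theta T$, with $T$ large. Put $s=\sqrt T$ and $\beta=s^{-0.4}$. If $z>s^{1.1}$ throughout $[s,2s]$, then $1-2F\ge c\beta$ there, so $z(2s)\ge cs^{1.6}-Cs^{1.5}\ge(2s)^{1.55}$. Step 1 then contradicts $\int_0^Tx\ge\theta T$. So $z(t_1)\le s^{1.1}$ for some $t_1\in[s,2s]$.

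Define $\tilde x=x$ up to $t_1$, $\tilde x(t)=\max\{F_t^+[\tilde x],\frac12+\beta\}$ on $(t_1,4s]$, and $\tilde x(t)=F_t^+[\tilde x]$ afterwards. This path exists by \eqref{eq:lip}. Along it, on $(t_1,4s]$, $z$ falls at rate at least $cs^{0.6}$, and $F\ge\frac12-C\beta$. Cost accrues, at rate $O(\beta^2)$, only while $F<\frac12+\beta$. By \eqref{eq:be} this requires $z>-Cs^{1.1}$, so it lasts for time $O(s^{0.5})$. Therefore $I_\infty(\tilde x)\le I_T(x)+O(s^{-0.3})$. Finally $z(4s)\le-(4s)^{1.55}$, so $\tilde x(t)\to1$ by Step 1. Hence $\kappa\le I_T(x)+O(s^{-0.3})$.
\end{proof}

\begin{claim}\label{c:ld}
Fix $\theta\in(0,1)$ and $\eta>0$. For every sufficiently large $T$ and then every sufficiently small $q$,
\[
e^{-(\kappa+\eta)/q}\le\P_+\big[\text{at least $\theta T/q$ of the first $\lfloor T/q\rfloor$ agents err}\big]\le e^{-(\kappa-\eta)/q}.
\]
\end{claim}

\begin{proof}
We use the method of types. Split $[0,T]$ into equal blocks, and let $\bar x$ be the step function recording the frequency of mistakes in each block. If the weights were constant on blocks, $F_t^+[x^h]$ would depend only on $\bar x$ at block endpoints. By \eqref{eq:lip} and Claim~\ref{c:mf}, it follows that $f_i^+(h)=F_t^+[\bar x]+o(1)$ for all $t$ in $i$'s block. Here and below, $o(1)$ vanishes uniformly as $q\to0$ and then the mesh tends to zero.

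As $F_t^+$ is bounded away from $0$ and $1$ on $[0,T]$, each history with frequencies $\bar x$ has probability
\[
\exp\Big(q^{-1}\Big[\int_0^T\big(\bar x\log F_t^+[\bar x]+(1-\bar x)\log(1-F_t^+[\bar x])\big)dt+o(1)\Big]\Big).
\]
Counting these histories by Stirling's formula, an attainable $\bar x$ has probability $\exp(-(I_T(\bar x)+o(1))/q)$. There are only polynomially many $\bar x$, so Claim~\ref{c:var} gives the upper bound.

For the lower bound, take $x$ with $x(t)\to1$ and $I_\infty(x)<\kappa+\eta/2$. For large $T$, $\int_0^Tx>\theta T$. Approximate $x$ in $L^1[0,T]$ by attainable step functions, and note that $I_T$ is continuous in $L^1$.
\end{proof}

\subsection{Later Agents on Sparse Networks}

\begin{claim}\label{c:sparse}
Fix $\eta\in(0,\kappa/4)$. There is $C=C(\sigma,\eta)$ such that, for all sufficiently small $q$:

(a) $\eps_n\le e^{-(\kappa-3\eta)/q}+C\exp(-qn+C\sqrt{qn})$ for all $n$;

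(b) $p_n\ge e^{-(\kappa+3\eta)/q}$ whenever $qn\ge C$ and $\log n\le q^{-1/5}$.
\end{claim}

\begin{proof}
Write $t_j=qj$. Set $\theta=e^{-9}$, $K=4\kappa+8$, $B=\sqrt{600K}$, and $T_2=B/\sqrt q$. We choose $T_0$ large, then $T_1>10T_0$ large, and then $q$ small. Call agent $j$ \emph{early} if $t_j\le T_0$ and \emph{late} otherwise.

Let $G^0$ be the event that at most $\theta T_0/q$ early agents choose $-$. Let $W_i$ be the sum of $t_j$ over late $j\le i$ with $a_j=-$. Let $G_i=G^0\cap\{W_i\le K/q\}$ once all early agents have moved, and let $G_i$ be the sure event before then. On $G_i$, at most $K/(qT_0)$ late agents $j\le i$ choose $-$.

\emph{Step 1: for every late $i$ with $t_i\le T_2$,}
\begin{equation}\label{eq:haz}
f_i^-(h)\le e^{-t_i/2}\quad\text{for all }h\in G_{i-1}.
\end{equation}
Write $t=t_i$. First suppose $t\le T_1$. On $G_{i-1}$ we have $\int_0^tx^h\le2\theta t$. A Chernoff bound with parameter $5/t$ gives
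\[
F_t^-[x^h]\le2\exp\Big(-t+\int_0^te^{-5w/t}+\int_0^tx^he^{5w/t}\Big)\le2\exp\big(-t+t/4+2e^6\theta t\big)\le2e^{-0.65t}.
\]
So \eqref{eq:haz} follows from Claim~\ref{c:mf}.

Now let $t>T_1$, and assume \eqref{eq:haz} for all late agents before $i$. Under $\P_+$, until $G_j$ first fails, each late agent $j$ multiplies $e^{W/4}$ by a factor with conditional mean at most $1+e^{-t_j/4}$. The product of these bounds is at most $e^{1/q}$. By Markov's inequality for the stopped supermartingale, and by Claim~\ref{c:ld},
\begin{equation}\label{eq:G}
\P_+[G_{i-1}^c]\le e^{-(\kappa-\eta)/q}+e^{(1-K/4)/q}\le\gamma:=2e^{-(\kappa-\eta)/q}.
\end{equation}

Fix $h\in G_{i-1}$. Put $c_j=2e^{-t_j/2}$ if $j$ is late and $h_j=+$, and put $c_j=2t_j+\log(1/p_1)$ otherwise. For $S\subset[1,i-1]$, let $U=\sum_{j\in S}c_j$. Let $V$ be the sum of $t_j/2$ over late $j\in S$ with $h_j=+$. We claim that
\begin{equation}\label{eq:UV}
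\P_+[a_S=h_S]\ge e^{-U}-\gamma,\qquad\P_-[a_S=h_S]\le e^{-V}+\gamma.
\end{equation}
By \eqref{eq:iso} and \eqref{eq:haz}, in state $+$ the event $a_j=h_j$ has conditional probability at least $e^{-c_j}$ on $G_{j-1}$. Multiplying these bounds, and subtracting $\P_+[G_{j-1}\setminus G_j]$ at each step, gives the first inequality. In state $-$, a late agent $j$ chooses $+$ with conditional probability at most $e^{-t_j/2}$ on the mirror image of $G_{j-1}$. This gives the second.

Now let $S=S_i$ be random. At least $0.85t/q$ agents with $t_j\in[t/10,t)$ chose $+$ in $h$. A binomial variable with mean at least $\lambda$ is at most $k<\lambda$ with probability at most $e^{-\lambda}(e\lambda/k)^k$. So, except with probability $e^{-0.75t}$, agent $i$ sees $t/100$ of these agents, and then $V\ge t^2/2000$.

Next, $q\sum_jc_j\le C(T_0)$ and $c_j\le3t$. With $s=(\log t)/(3t)$, convexity gives $e^{sc_j}-1\le c_j/3$, so $\E[e^{sU}]\le C(T_0)$. Define $\alpha$ by $3\alpha=\min\{1/2000,\ \kappa/(2B^2)\}$. For $T_1$ large, $U\le\alpha t^2$ except with probability $e^{-t}$.

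Since $t\le T_2$, we have $\gamma\le e^{-\kappa/(2q)}\le e^{-3\alpha t^2}$. Outside the two exceptional events, \eqref{eq:UV} therefore gives $L_i\ge\alpha t^2$. So $f_i^-(h)\le e^{-0.75t}+e^{-t}+d(\alpha t^2)\le e^{-t/2}$. This completes the induction. It also shows that \eqref{eq:G} and \eqref{eq:UV} hold through agent $m_0=\lfloor T_2/q\rfloor$.

\emph{Step 2: agents after $m_0$.} Let generation $g\ge0$ consist of the agents in $(2^{g-1}m_0,2^gm_0]$. We consider the $O(\log(1/q))$ generations that meet $[1,q^{-3}]$. Put $M=T_2/200=3K/(qT_2)$. Let $Q_g$ be the probability that more than $M$ members of generation $g$ err. On $G_{m_0}$ at most $M$ members of generation $0$ err, so $Q_0\le\gamma$.

Call an agent in generation $g\ge1$ \emph{connected} if she observes more than $2M$ members of generation $g-1$. She expects to observe at least $0.49T_2$ of them, so she is unconnected with probability at most $e^{-T_2/4}$, independently of other agents. The probability that a generation has more than $M$ unconnected members is at most
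\[
(2q^{-3}e^{-T_2/4})^M\le e^{-MT_2/5}\le e^{-(\kappa+1)/q}.
\]
A connected agent could follow the majority of her neighbors in generation $g-1$. Being rational, she errs with probability at most $Q_{g-1}$. Hence $Q_g\le2q^{-3}Q_{g-1}+e^{-(\kappa+1)/q}$, and so $\sum_gQ_g\le\gamma\exp(C\log^2(1/q))$.

Thus, except with probability $e^{-(\kappa-2\eta)/q}$, at most $C/q$ of the first $q^{-3}$ agents err. Given such a history, a Chernoff bound with $e^s=1+\sqrt{qn}$ shows that the majority of agent $n$'s neighbors fails to be correct with probability at most
\[
\exp\big(-(q(n-1)-C)(1-e^{-s})+Ce^s\big)\le C\exp(-qn+C\sqrt{qn}).
\]
So $p_n\le e^{-(\kappa-2\eta)/q}+C\exp(-qn+C\sqrt{qn})$ for $n\le q^{-3}$. The formula
\[
\eps_n=\tfrac12(1-q)^{n-1}+\sum_{j<n}q(1-q)^{n-1-j}p_j
\]
gives the same bound for $\eps_n$, with a larger $C$. Since $\eps_n$ is decreasing, (a) follows for all $n$.

\emph{Step 3: a wrong herd persists.} Let the state be $-$. By Claim~\ref{c:ld}, applied with $1-\theta$, we have $\P_-[G^0]\ge e^{-(\kappa+\eta)/q}$. Given $G^0$, \eqref{eq:haz} shows that all late agents up to $m_0$ choose $+$ with probability at least $\prod(1-e^{-t_j/2})\ge e^{-\eta/q}$.

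Consider $i>m_0$ and a history $h\in G^0$ in which every late agent has chosen $+$. Compute $U$ over $S_i\cap[1,m_0]$. Here $c_j$ and $q\sum_jc_j$ are at most $C(T_0)$, so $\E[e^U]\le C$. Except with probability $Ce^{-q^{-1/4}}$, we therefore have both $U\le q^{-1/4}$ and $J_i>m_0/2$. For such a neighborhood $S$, part (a), Claim~\ref{c:one}, and \eqref{eq:UV} give
\[
\P_+[a_S=h_S]\ge e^{-U}-\gamma-\delta_{m_0}\ge\tfrac12e^{-q^{-1/4}},\qquad\P_-[a_S=h_S]\le p_{\max S}\le e^{-c/\sqrt q}.
\]
So $L_i\ge c/\sqrt q$, and $f_i^-(h)\le Ce^{-q^{-1/4}}$. Since $\log n\le q^{-1/5}$, the herd continues from $m_0$ through $n$ with probability $1-o(1)$. This proves (b).
\end{proof}

Theorem~\ref{t:sparse} follows from Claim~\ref{c:sparse}, together with $p_1(1-q)^{n-1}\le p_n\le\eps_n$. We also obtain, for all $n$ and $q$,
\begin{equation}\label{eq:crude}
\eps_n\le C\exp(-c\min\{qn,1/q\}).
\end{equation}
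For $q$ bounded away from zero this holds trivially, by enlarging $C$.

\subsection{Persistence of Wrong Herds}

Fix an agent $m$. Let $N_i$ be the number of agents in $(m,i]$ who choose $-$, and let $j^*$ be the first agent after $m$ to do so. For $t\ge2m$, put $s_t=\lceil\sqrt t\rceil$ and
\[
R_{t,N}=\{j^*\le2t,\ N_{\max\{t,\,j^*+s_t\}}\le N\}.
\]
On this event, someone has dissented but few have followed.

\begin{claim}\label{c:hidden}
If $t\ge2m$ exceeds a constant depending only on $\sigma$, and $N/q\le e^{\rho(t)}$, then
\[
\P_-[R_{t,N}]\le\frac Cq\Big(\delta_me^{-\rho(t)}+\delta_{\lfloor t/2\rfloor}e^{-\rho(t)/2}\Big)+e^{-2\rho(t)}.
\]
\end{claim}

\begin{proof}
For $j>m$, let $\beta_j=\E_+[(1-q)^{N_{j-1}};\ a_j=-]$. Summing a geometric series along each history gives $\sum_{j>l}\beta_j\le\delta_l/q$ for all $l\ge m$.

Fix $j$ and $k$, and let $E_i=\{j^*=j,\ N_i\le N\}$. For $j<i\le j+k$, let $O$ be the event that $j$ is the first of $i$'s neighbors after $m$ to choose $-$. Then $\P_+[O]=q\beta_j$. On $E_{i-1}$, the event $O$ occurs exactly when $j\in S_i$. By \eqref{eq:cm}, for any $x$,
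\[
\P_-[E_{i-1},\ a_i=-]\ge q\,d(x)\big(\P_-[E_{j+k}]-e^{-x}\beta_j\big).
\]
Along any history, the event on the left occurs for at most $N$ values of $i$. Summing over $i$,
\[
\P_-[E_{j+k}]\le e^{-x}\beta_j+\frac{N\,\P_-[j^*=j]}{qk\,d(x)}.
\]
Take $k=\max\{t-j,s_t\}$, so $\rho(k)\ge\rho(t)/\sqrt2$. By \eqref{eq:tail}, we can take $x=\rho(k)-C$ with $k\,d(x)\ge e^{5\rho(k)}$. The second terms then sum over $j$ to at most $e^{-2\rho(t)}$. In the first terms, $e^{-x}\le Ce^{-\rho(t)}$ for $j\le t/2$, and $e^{-x}\le Ce^{-\rho(t)/2}$ for the remaining $j$.
\end{proof}

Let $\Lambda_n$ be the log-likelihood ratio of the full history $(a_1,\dots,a_n)$, and let $D_n=\E_+[\Lambda_n]$. Define
\[
\chi(x)=\P_+[X>-x]\,\log\frac{\P_+[X>-x]}{\P_-[X>-x]}\ge0.
\]
Given any earlier history, the log-sum inequality gives
\begin{equation}\label{eq:ls}
(1-f_i^+)\log\frac{1-f_i^+}{1-f_i^-}\le\E[\chi(L_i)\mid\text{history}].
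\end{equation}
For $x\ge0$, we have $\chi(x)\le-\log(1-d(x))$ and
\begin{equation}\label{eq:over}
\P_-[X>x]\ge e^{-x-1}\,\P_+[x<X\le x+1]\ge ce^{-x}d(x).
\end{equation}
It follows that $\chi(x)\le C(1+|x|)d(|x|)$ and $\chi(x)\le Cd(x)$ for all $x$. Also $\chi(x)\le(1+o(1))d(x)$ as $x\to\infty$.

\begin{claim}\label{c:kl}
We have $D_n\le(C/q)(1+\rho(qn))^3$. There is $c_0>0$ such that $D_n\le C/q$ whenever $\rho(qn)\le c_0/q$.
\end{claim}

\begin{proof}
Action $-$ lowers $\Lambda$, so \eqref{eq:ls} gives $D_n\le\sum_{i\le n}\E_+[\chi(L_i)]$. Given her sample, agent $i$ takes each action with probability at least $ce^{-|L_i|}d(|L_i|)$, by \eqref{eq:over}. So Claim~\ref{c:one}(b) gives $\E_+[e^{-|L_i|}d(|L_i|)]\le C\phi_i$. Splitting on whether $|L_i|$ exceeds $y_i=r(qi)+1$,
\[
D_n\le C\sum_{i\le n}y_i\,d(y_i)+C\sum_{i\le n}y_ie^{y_i}\phi_i.
\]
The first sum is at most $C/q$, by \eqref{eq:tail}. In the second, group the agents by $k=\lfloor y_i\rfloor$. Claim~\ref{c:one} gives $\bar\phi_i\le(C/q)y_ie^{-y_i}$, so group $k$ contributes at most $Ck^2/q$. If $\rho(qn)\le c_0/q$ with $c_0$ small, then \eqref{eq:crude} gives $\bar\phi_i\le(C/q)e^{-2y_i}$ for $i\le n$. In that case group $k$ contributes at most $Cke^{-k}/q$.
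\end{proof}

\begin{claim}\label{c:low}
As $Z=\rho(n)+1/q\to\infty$, we have $-\log p_n\le(1+o(1))\rho(n)+C/q$.
\end{claim}

\begin{proof}
Take $m=\lceil\exp((\log Z)^3)\rceil$, so that $e^{-c\rho(m)}$ is smaller than every power of $Z$, for each $c>0$. For $i\ge m$ we have $\rho(i)-\rho(qi)\le2\tau^2(\log Z)/\rho(i)=o(1)$. Claim~\ref{c:one} then gives
\begin{equation}\label{eq:late}
p_i\le(1+o(1))e^{-r(i)},\qquad\bar\phi_i,\ \delta_i\le CZ\rho(i)e^{-\rho(i)}\qquad(i\ge m).
\end{equation}
Use the first bound of Claim~\ref{c:kl} if $1/q\le\sqrt Z$, and the second otherwise. This gives $D_{2m}\le C/q+o(Z)$. If $n\le2m$, we are done by the Bretagnolle--Huber inequality, $\P_+[A]+\P_-[A^c]\ge\frac12e^{-D_n}$, applied to $A=\{a_n=-\}$.

Let $n>2m$ and $H_i=\{N_i=0\}$. Then $\P_+[H_n]\ge1-\delta_m=1-o(1)$. By Jensen's inequality,
\[
p_n\ge\P_-[H_n]=\E_+[e^{-\Lambda_n};H_n]\ge\P_+[H_n]\exp(-\E_+[\Lambda_n\mid H_n]).
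\]
Action $+$ raises $\Lambda$, and $\E_+[\Lambda_{2m}^+]\le D_{2m}+1$ because $\P_+[\Lambda_{2m}<-x]\le e^{-x}$. So \eqref{eq:ls} gives
\[
\E_+[\Lambda_n;H_n]\le D_{2m}+1+\sum_{2m<i\le n}\E_+[\chi(L_i);H_{i-1}].
\]
Fix $\eta>0$. It suffices to bound the last sum by $(e^\eta+o(1))(1+\rho(n))$.

Let $O_i$ be the event that $i$ has neighbors after $m$ and that all of them chose $+$. On $H_{i-1}$, it fails with probability $(1-q)^{i-1-m}$. These probabilities sum to $o(1)$ and $\chi$ is bounded, so we may replace $H_{i-1}$ by $O_i$. Put $x_i=r(i)+\eta$ and $A=5\log Z$.

Samples with $L_i>x_i$ contribute at most $C\sum_{i>2m}d(x_i)=o(1)$. By a change of measure, samples with $L_i\le x_i-A$ contribute at most $CZ^{-5}\sum_ie^{x_i}\phi_i$. Grouping by $\lfloor x_i\rfloor$ and using \eqref{eq:late}, this is $O(Z^{-5}\cdot Z^3)$. The remaining samples contribute at most
\[
(1+o(1))\sum_{2m<i\le n}e^{x_i}\,\P_-[O_i,\ a_i=-,\ L_i>x_i-A].
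\]
Divide the agents into $O(Z^2)$ blocks $(t,2t]$, with $t=2m,4m,\dots$, and let $N=Z^4$. We split the event into four cases.

\emph{(i) $j^*=i$.} Let $b_i=\P_-[H_i]$, so $b_i\le p_i\le(e^\eta+o(1))e^{-x_i}$. Summation by parts gives
\[
\sum_ie^{x_i}(b_{i-1}-b_i)\le e^{x_{2m+1}}b_{2m}+\sum_{2m<i<n}(e^{x_{i+1}}-e^{x_i})b_i\le(e^\eta+o(1))(1+\rho(n)).
\]

\emph{(ii) $i-s_t\le j^*<i$.} Given the history, the event has probability at most $d(x_i-A)\le t^{-0.9}$, because $A=o(\rho(i))$. Each value of $j^*$ falls in this case for at most $s_t$ agents of the block. So the block contributes at most $e^{x_{2t}}s_tt^{-0.9}\le t^{-0.3}$, and the total is $o(1)$.

\emph{(iii) $j^*<i-s_t$ and $N_{i-1}>N$.} Given the history, $O_i$ has probability at most $(1-q)^N\le e^{-Z^3}$. The total is at most $ne^{x_n-Z^3}=o(1)$.

\emph{(iv) $j^*<i-s_t$ and $N_{i-1}\le N$.} At most $N$ such agents in a block choose $-$, and if any does, then $R_{t,N}$ occurs. By Claim~\ref{c:hidden} and \eqref{eq:late}, the block contributes at most
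\[
e^{x_{2t}}N\,\P_-[R_{t,N}]\le CZ^5\big(\delta_m+Z\rho(t)e^{-\rho(t)/2}\big).
\]
This is smaller than every power of $Z$, so the total is $o(1)$.
\end{proof}

Theorem~\ref{t:dense}(a) follows from Claims~\ref{c:one}(a) and \ref{c:low}, since under its hypothesis $1/q=o(\rho(n))$ and $\rho(qn)\sim\rho(n)$.

\subsection{A Fixed Density}\label{a:fixed}

\begin{proof}[Proof of Theorem~\ref{t:dense}(b)]
The upper bound is Claim~\ref{c:one}(a), as $r(qn)=r(n)-o(1)$. For the lower bound, let $\mathcal H_m$ be the finite set of infinite action sequences that equal $+$ after agent $m$. For $h\in\mathcal H=\bigcup_m\mathcal H_m$, let $g(h)$ be its probability under $\P_+$. Let $v_t(h)$ be the probability under $\P_-$ that the first $t$ actions agree with $h$. Since $\delta_m\to0$, we have $\sum_{h\in\mathcal H}g(h)=1$. Summing over finite subsets of $\mathcal H$, we see that it suffices to prove $\liminf_t v_t(h)e^{r(t)}\ge g(h)$ for each $h$.

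\emph{Step 1: $\limsup_t v_t(h)e^{r(t)}\le g(h)$ for every $h\in\mathcal H$.} Let $h\in\mathcal H_m$, and let $g_m$ be the probability under $\P_+$ that the first $m$ actions agree with $h$. Apply \eqref{eq:cm} to the event that agent $i>m$ observes all of the first $m$ agents and that they agree with $h$. This gives $v_{i-1}-v_i\ge q^md(x)(v_{i-1}-e^{-x}g_m)$, so
\[
v_t\le e^{-x}g_m+\exp(-(t-m)q^md(x)).
\]
Take $x=r(t)-\eta$ and use \eqref{eq:tail}. Then let $\eta\to0$ and $m\to\infty$.

\emph{Step 2: beliefs along $h$.} Fix $h$ with $g=g(h)>0$, and fix $\eta\in(0,\frac12)$. Take $m$ large, with $h\in\mathcal H_m$. For large $t$, put $t'=t-s_t$ and $N=(\log t)^2$. For $S=S_{t+1}$, let $\mathcal A$ be the set of $h'\in\mathcal H_m$ that agree with $h$ on $S$, and let $V=\sum_{h'\in\mathcal A}g(h')$. Then $g\le V\le\P_+[a_S=h_S]$, while
\[
\P_-[a_S=h_S]\le\sum_{h'\in\mathcal A}v_{t'}(h')+\P_-[R_{t,N}]+\P_-[N_t>N,\ a_S=h_S].
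\]
The last term has mean at most $(1-q)^N\le t^{-4}$ over $S$. So it is at most $t^{-2}$, except on a set of neighborhoods of probability $t^{-2}$. By Claims~\ref{c:one} and \ref{c:hidden}, if $m$ was chosen large enough, the middle term is at most $\frac12\eta ge^{-r(t)}$ for large $t$. Step 1 bounds the first term by $(V+o(1))e^{-r(t)}$.

For the non-exceptional neighborhoods, this gives $L_{t+1}\ge r(t)-\log(2/g)$. Hence $f_{t+1}^-(h)\le t^{-0.9}$ for large $t$, and so $v_{t'}(h)=(1+o(1))v_t(h)$.

Put $\xi_t=v_t(h)e^{r(t)}/g$. If $\xi_t\le1-2\eta$ and $t$ is large, the bound on the first term improves to $(V-\eta g+o(1))e^{-r(t)}$. Then $L_{t+1}\ge r(t)+\eta g/3$ for the non-exceptional neighborhoods, and
\[
f_{t+1}^-(h)\le d(r(t)+\eta g/3)+t^{-2}.
\]
The right side is summable in $t$.

\emph{Step 3.} We have $\xi_{t+1}=\xi_t\,(1-f_{t+1}^-(h))\,e^{r(t+1)-r(t)}>0$, and $r$ increases to infinity. By Step 2, $\xi_t$ cannot stay below $1-2\eta$ forever. During an excursion below that level, including the step that starts it, $\xi_t$ loses a fraction of its value that vanishes as the starting time grows. So $\liminf\xi_t\ge1-2\eta$, and $\eta$ was arbitrary.
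\end{proof}

\subsection{All Densities}

\begin{proof}[Proof of Theorem~\ref{t:all}]
By Claim~\ref{c:one}(a) and \eqref{eq:crude},
\[
-\log p_n\ge\max\{c\min\{qn,1/q\},\ \rho(qn)\}-C.
\]
If $qn>1/q$, then $qn>\sqrt n$, so $\rho(qn)\ge\rho(n)/\sqrt2$. In all cases, then, $-\log p_n\ge c\Gamma-C$. Combining this with $p_n\le p_1<1$ removes the additive constant.

In the other direction, Claim~\ref{c:low} gives $-\log p_n\le C(1/q+\sqrt{\log n})$ when $Z$ is large. When $Z$ is bounded, so is $n$, and the same bound follows from the full-information bound $p_n\ge\Phi(-\sqrt n/\sigma)$. It remains to show that $-\log p_n\le C(1+qn)$. This follows from \eqref{eq:iso} if $q\le1/2$, and from the bound just proved if $q>1/2$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{k:opt} and \ref{k:cross}]
Write $q=s/\sqrt n$. By Theorem~\ref{t:sparse}, $-n^{-1/2}\log p_n\to\min\{s,\kappa/s\}$, uniformly for $s$ in compact subsets of $(0,\infty)$. By Theorem~\ref{t:all}, $-n^{-1/2}\log p_n\le C\min\{s,1/s\}+o(1)$ uniformly in $s$. The function $\min\{s,\kappa/s\}$ has its unique maximum $\sqrt\kappa$ at $s=\sqrt\kappa$. This proves Corollary~\ref{k:opt}.

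For Corollary~\ref{k:cross}, apply Theorem~\ref{t:sparse} at $q$ and at $\lambda q$. In the first case, the exponents are asymptotically $qn$ at density $q$ and at least $qn\min\{\lambda,1/(1-\eta)\}$ at density $\lambda q$. In the second case, they are asymptotically at least $\min\{\lambda,1+\eta\}\,\kappa/(\lambda q)$ at density $q$ and at most $\kappa/(\lambda q)$ at density $\lambda q$.
\end{proof}

\end{document}
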